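\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\artanh}{artanh}

\title{Stretch loci with infinitely many vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given a closed hyperbolic surface and a second action of its fundamental group on the hyperbolic plane, the stretch locus consists of the points where every equivariant map of least Lipschitz constant attains that constant. Gu\'eritaud and Kassel conjectured that if the constant is less than $1$, then the stretch locus is a lamination away from finitely many points of the surface. We disprove the conjecture in every genus $g\geq 2$ and for every value of the constant in $(0,1)$. The counterexamples come from an infinite trivalent tree that is discrete harmonic both in the source and in the target.
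\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed orientable surface of genus $g\geq 2$ and $j:\pi_1(S)\to\Isom(\mathbb{H}^2)$ the holonomy of a hyperbolic structure. Given a second representation $\rho:\pi_1(S)\to\Isom(\mathbb{H}^2)$, one compares the two through the maps $f:\mathbb{H}^2\to\mathbb{H}^2$ that are equivariant, i.e.\ $f\circ j(\gamma)=\rho(\gamma)\circ f$ for all $\gamma$. The least possible distortion is
\[
C(j,\rho):=\inf_f \Lip(f),
\]
and a map attaining the infimum is called \emph{optimal}. The \emph{stretch locus} $E(j,\rho)$ is the set of $x\in\mathbb{H}^2$ such that every optimal map has Lipschitz constant exactly $C(j,\rho)$ on every neighbourhood of $x$.

When $\rho$ comes from another hyperbolic structure, Thurston \cite{Th} found that the obstruction to lowering the Lipschitz constant is a geodesic lamination. Following \cite{Kas}, Gu\'eritaud and Kassel \cite{GK} proved that $E(j,\rho)$ is a geodesic lamination whenever $C(j,\rho)>1$ and optimal maps exist. Their result holds in all dimensions. An analytic approach was developed by Daskalopoulos and Uhlenbeck \cite{DU}, and the case of variable curvature was studied by Dai and Knieper \cite{DK}.

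Much less is known for $C(j,\rho)<1$, although these are the pairs that describe closed anti-de Sitter $3$-manifolds \cite{Sal,Kas}. In this range the Kirszbraun--Valentine extension theorem fails and the stretch locus can branch. Gu\'eritaud and Kassel proposed the following description, more generally for geometrically finite $j$, and gave evidence for it in \cite[Section 9]{GK}.

\begin{conjecture}[{\cite[Conjecture 1.4]{GK}}]\label{conj}
If $C(j,\rho)\in(0,1)$, then $E(j,\rho)$ is the lift of a \emph{gramination} of $M=j(\pi_1(S))\backslash\mathbb{H}^2$. That is, its image in $M$ is the union of a finite set $F$ and a lamination of $M\setminus F$ with finitely many leaves terminating on $F$.
\end{conjecture}

Branched geodesic graphs also arise as discrete harmonic maps, which are the realizations of a weighted graph that are in equilibrium at every vertex \cite{CdV,KT}. Lam \cite{Lam} encoded the equilibrium in a dual polyhedral surface in Minkowski space. Summing by parts over the dual surface, he reduced the first variation of the energy to boundary terms, and so identified the optimal hyperbolic structures with weighted Delaunay decompositions. Dual surfaces of this kind appear as well in the work of Fillastre and Prosanov \cite{FP}.

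We consider this equilibrium in the source and in the target at once. A graph whose two realizations have the same dual faces and, up to the factor $C$, the same edge lengths is a candidate for a stretch locus. We show that such a graph can be infinite.

\begin{theorem}\label{thm:main}
For every $g\geq2$ and every $C\in(0,1)$, there is a pair $(j,\rho)$ as above with $C(j,\rho)=C$ and a point $p\in\mathbb{H}^2$ with the following property. Near $p$, the stretch locus $E(j,\rho)$ is a countable union of geodesic segments, and it has a sequence of trivalent vertices $x_n\to p$ satisfying
\[
\lim_{n\to\infty}\frac{d(x_n,p)}{d(x_{n+1},p)}=\lambda=4.96\ldots,\qquad\text{where}\quad \lambda+\frac1\lambda=2+\sqrt{10}.
\]
In particular, Conjecture \ref{conj} is false. If $g\geq3$, then $\rho$ can be chosen to take values in the orientation-preserving isometries.
\end{theorem}

The examples are closed surfaces, so cusps and torsion in the source play no role. Surfaces with funnels are treated in Section \ref{sec:variants}. The stretch locus contains a zigzag \emph{cable} issuing from $p$, whose corners are pulled alternately to the left and to the right by \emph{strands}. A geometric accumulation of switches is known in optimal control as chattering \cite{Fu,Ro,ZB}, and looking for a self-similar solution of a limiting problem is the usual approach there. We do not use any result of that theory.

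The proof of Theorem \ref{thm:main} has three steps. We first construct the cable and its image by rolling one hyperbolic plane on another (Section \ref{sec:cable}). We then extend the correspondence between the two curves to an equivariant $C$-Lipschitz map, using a foliation by geodesics in place of the Kirszbraun--Valentine theorem. Finally, a summation over the weighted tree, similar to Lam's, shows that every optimal map stretches every edge (Section \ref{sec:optimal}).

\section{Minkowski space and rolling}

\subsection{Two hyperboloids}
Throughout we fix $k:=C\in(0,1)$. In Minkowski space $\mathbb{R}^{2,1}$, let $X$ and $Y$ be the future sheets of
\[
\langle x,x\rangle=-1\qquad\text{and}\qquad\langle y,y\rangle=-1/k^2 .
\]
They are oriented hyperbolic planes of curvature $-1$ and $-k^2$. After scaling the target by $1/k$, a $C$-Lipschitz map $\mathbb{H}^2\to\mathbb{H}^2$ becomes a $1$-Lipschitz map $X\to Y$. We work in this normalization.

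The function $r\mapsto\tanh r-k\coth kr$ increases from $-\infty$ to $1-k$ on $(0,\infty)$. We denote its zero by $R$ and write
\begin{equation}\label{eq:R}
T:=\tanh R=k\coth kR .
\end{equation}
The derivative of this function at $R$ is
\[
\mu:=(1-T^2)+(T^2-k^2)=1-k^2>0 .
\]
Since $1>T>1/R$, we have $R>1$ and hence $\sinh R>1$.

Fix a line $I\subset X$, a point $p\in I$ and a closed half-plane $X^+$ bounded by $I$, which we think of as lying above $I$. The \emph{walls} $\sigma_1$ and $\sigma_2$ are the lines perpendicular to $I$ at distance $R$ to the left and to the right of $p$. In $Y$ we fix a line $\tilde I$, an upper side, and a point $\tilde p\in\tilde I$. Let $y_1,y_2\in\tilde I$ be the points at distance $R$ to the left and to the right of $\tilde p$. Our maps will collapse $\sigma_i$ to $y_i$. We write
\[
u_i:=\text{signed distance from }\sigma_i,\qquad v_i:=d(\cdot,y_i),
\]
where $u_i(p)=R$.

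\subsection{Rolled curves}
Two polygonal curves have congruent dual faces when their corresponding angles agree. This agreement is expressed by the classical notion of rolling without slipping or twisting.

\begin{definition}
Let $\Theta:[0,\infty)\to\mathbb{R}$ be bounded and measurable. Let $\gamma$ be the unit speed curve in $X$ starting at $p$ whose velocity $\gamma'(s)$ is obtained by transporting the upward unit normal of $I$ parallel along $\gamma$ and turning it to the right by $\Theta(s)$. Define $\tilde\gamma$ in $Y$ in the same way, starting at $\tilde p$. We call $(\gamma,\tilde\gamma)$ the \emph{rolled pair} with turning function $\Theta$.
\end{definition}

Parallel transport along the two curves gives a continuous, parallel family of orientation-preserving isometries $A_s:T_{\gamma(s)}X\to T_{\tilde\gamma(s)}Y$ with $A_s\gamma'=\tilde\gamma'$. In this paper $\Theta$ is always constant between consecutive jumps, and the jumps accumulate only at $0$. Thus the curves are piecewise geodesic.

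We regard $u_i$ and $v_i$ as functions of $s$, evaluated along $\gamma$ and $\tilde\gamma$ respectively. Define angles $\theta_i,\varphi_i$ by
\[
\gamma'=\sin\theta_i\,\nabla u_i+\cos\theta_i\,(\nabla u_i)^\perp,\qquad
\tilde\gamma'=\sin\varphi_i\,\nabla v_i+\cos\varphi_i\,(\nabla v_i)^\perp,
\]
where $\perp$ is the quarter turn to the left for $i=1$ and to the right for $i=2$. The level curves of $u_i$ and $v_i$ have curvature $\tanh u_i$ and $k\coth kv_i$. Hence between corners, for each $i$,
\begin{equation}\label{eq:ode}
u'=\sin\theta,\qquad \theta'=\tanh u\,\cos\theta,\qquad v'=\sin\varphi,\qquad\varphi'=k\coth kv\,\cos\varphi .
\end{equation}
A right turn by $\kappa$ adds $\kappa$ to $\theta_1,\varphi_1$ and subtracts $\kappa$ from $\theta_2,\varphi_2$. If $\Theta(0+)=0$, the initial values are $(u,\theta,v,\varphi)=(R,0,R,0)$.

\begin{proposition}\label{prop:compare}
Consider a solution of \eqref{eq:ode} on an interval where $v>R$. Suppose that $u\geq v$ and $-\frac\pi2<\varphi\leq\theta<\frac\pi2$ at the initial time. Then $u>v$ and $-\frac\pi2<\varphi<\theta<\frac\pi2$ at all later times.
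\end{proposition}

\begin{proof}
The angles cannot reach the equilibria $\pm\frac\pi2$. As long as $u>R$, we have
\[
(\artanh\sin\theta-\artanh\sin\varphi)'=\tanh u-k\coth kv>T-T=0 .
\]
So $\theta>\varphi$ and $u-v$ increases strictly. This keeps $u\geq v>R$ on the whole interval.
\end{proof}

\section{A cable with infinitely many corners}\label{sec:cable}

A $1$-Lipschitz map that sends $\gamma$ to $\tilde\gamma$ and $\sigma_i$ to $y_i$ can exist only if $u_i\geq v_i$. A strand to $\sigma_i$ can be attached only where equality holds. We look for a rolled pair which touches these two constraints alternately.

\subsection{Rescaling}
For $\varepsilon>0$, we take $r=s/\varepsilon+\mathrm{const}$ as the new time and put
\begin{equation}\label{eq:scale}
(u-v,\ \theta-\varphi,\ u-R,\ \theta)=\frac{T}{24}\,(\mu\varepsilon^4z_0,\ \mu\varepsilon^3z_1,\ \varepsilon^2z_2,\ \varepsilon z_3).
\end{equation}
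For bounded $z$, Equations \eqref{eq:R} and \eqref{eq:ode} give $(\theta-\varphi)'=\mu(u-R)+O(\varepsilon^4)$ and
\[
(u-v)'=(\theta-\varphi)\int_0^1\cos\big(\varphi+t(\theta-\varphi)\big)\,dt .
\]
Therefore the system \eqref{eq:ode} becomes
\begin{equation}\label{eq:z}
\dot z_0=(1+O(\varepsilon^2))z_1,\quad \dot z_1=z_2+O(\varepsilon^2),\quad\dot z_2=z_3+O(\varepsilon^2),\quad\dot z_3=24+O(\varepsilon^2).
\end{equation}
The right-hand sides are analytic in $(\varepsilon,z)$, also at $\varepsilon=0$. There is one copy of the system for each wall. We write $z$ for one copy and $\hat z$ for the other. Until the proof of Proposition \ref{prop:cable}, we treat them as abstract solutions, which need not come from curves.

A \emph{contact of scale $\varepsilon$} with the wall belonging to $z$ is a state with
\[
z_0=z_1=0,\qquad z_3+\hat z_3=48 .
\]
The last equation says $\theta_1+\theta_2=2T\varepsilon$, so it only fixes the scale. The \emph{shape} of the contact is
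\[
\xi:=(z_2,\hat z_0,\hat z_1,\hat z_2)\in\mathbb{R}^4 .
\]
A turn changes $z_3$ and $\hat z_3$ by opposite amounts and changes nothing else. So at a contact of given scale and shape we are free to choose the outgoing value of $z_3$.

\subsection{A self-similar solution}
Let $\varepsilon=0$ and start from a contact at time $r=1$. Then $z_0=G(r)$ and $\hat z_0=\hat G(r)$ are monic quartic polynomials, the other coordinates are their derivatives, and
\begin{equation}\label{eq:Q}
G+\hat G=2r^4+Q(r),\qquad\deg Q\leq2 .
\end{equation}
Suppose $Q=0$ and $b>1$. There is a unique such pair for which $G$ has a double zero at $1$ and $\hat G$ has a double zero at $b$. Indeed, writing $G=(r-1)^2\big(\frac12G''(1)+\frac16G'''(1)(r-1)+(r-1)^2\big)$ and solving $G(b)=2b^4$, $G'(b)=8b^3$ gives
\begin{equation}\label{eq:alpha}
G''(1)=\alpha(b):=\frac{-2b^4+8b^3+12b^2-8b+2}{(b-1)^2},\qquad \frac{\hat G''(b)}{b^2}=\alpha(1/b).
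\end{equation}
The second formula is the first one applied to $\hat G(br)/b^4$. One computes
\[
\alpha(b)-\alpha(1/b)=-\frac{2(b^2-1)(b^4-4b^3-4b^2-4b+1)}{b^2(b-1)^2}.
\]
The number $\lambda\in(4,5)$ of Theorem \ref{thm:main} satisfies
\begin{equation}\label{eq:lambda}
\lambda^4-4\lambda^3=4\lambda^2+4\lambda-1 ,
\end{equation}
and thus
\[
\alpha_*:=\alpha(\lambda)=\alpha(1/\lambda)=\frac{4(\lambda^2-4\lambda+1)}{(\lambda-1)^2}=4-\frac{8}{\sqrt{10}}\in(1,2).
\]

\begin{proposition}\label{prop:model}
For $Q=0$ and $b=\lambda$, we have $G>0$ on $(1,\lambda]$ and $\hat G>0$ on $[1,\lambda)$. Moreover
\[
G'''(1)>24>\hat G'''(\lambda)/\lambda .
\]
\end{proposition}

\begin{proof}
The cubic $H=r^4-G=\hat G-r^4$ has $H''(1)=12-\alpha_*>0$ and $H''(\lambda)=-(12-\alpha_*)\lambda^2<0$. Hence $H'''<0$, which gives the two inequalities for the third derivatives.

The monic quadratic $G/(r-1)^2$ has positive value and positive derivative at $r=1$. The same holds for $\hat G/(r-\lambda)^2$, because $\hat G(1)=2$ and $\hat G'(1)=8$. Both quadratics are therefore positive for $r\geq1$.
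\end{proof}

The shape of this solution at $r=1$ is
\[
\xi_*:=(\alpha_*,\,2,\,8,\,24-\alpha_*).
\]
At $r=\lambda$ it has a contact with the other wall, with the same shape and $\lambda$ times the scale.

\subsection{From one contact to the next}

\begin{proposition}\label{prop:step}
There are a compact neighbourhood $B\subset(0,\infty)^4$ of $\xi_*$, a number $\bar\varepsilon>0$, and smooth maps
\[
a,b,\Lambda:[0,\bar\varepsilon]\times B\to\mathbb{R},\qquad\Psi:[0,\bar\varepsilon]\times B\to B
\]
with the following properties. The solution of \eqref{eq:z} which leaves a contact of scale $\varepsilon$ and shape $\xi$ at $r=1$ with $z_3=a$ arrives at $r=b$ at a contact with the other wall, of scale $\Lambda\varepsilon$ and shape $\Psi$. Furthermore:
\begin{enumerate}[(a)]
\item $b,\Lambda\in[4,5]$, and both equal $\lambda$ at $(0,\xi_*)$;
\item $z_0>0$ on $(1,b]$ and $\hat z_0>0$ on $[1,b)$;
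\item $a>24>\hat z_3(b)/\Lambda$;
\item $\|\Psi(\varepsilon,\xi)-\xi_*\|\leq\vartheta\|\xi-\xi_*\|+O(\varepsilon)$ for some norm and some $\vartheta<1$.
\end{enumerate}
\end{proposition}

\begin{proof}
We solve $\hat z_0(b)=\hat z_1(b)=0$ for $(a,b)$. At the solution of Proposition \ref{prop:model}, the partial derivatives of $(\hat z_0(b),\hat z_1(b))$ with respect to $a$ and $b$ are
\[
\Big(-\frac{(\lambda-1)^3}{6},-\frac{(\lambda-1)^2}{2}\Big)\qquad\text{and}\qquad(0,\alpha_*\lambda^2).
\]
They are linearly independent, so the implicit function theorem gives $a$ and $b$ near $(0,\xi_*)$. By \eqref{eq:scale}, the new scale and shape are given by the values at $r=b$ of
\[
\Lambda=\frac{z_3+\hat z_3}{48},\qquad \Psi=\Big(\frac{\hat z_2}{\Lambda^2},\frac{z_0}{\Lambda^4},\frac{z_1}{\Lambda^3},\frac{z_2}{\Lambda^2}\Big).
\]
Properties (a) and (c) hold near $(0,\xi_*)$ by continuity.

For (b), note that $\dot z_1$ is close to $\alpha_*>0$ on a fixed interval starting at $1$. There $z_1>0$ for $r>1$, and then $z_0>0$ by the first equation in \eqref{eq:z}. The same argument, run backwards from $b$, applies to $\hat z_0$. Away from these two ends we use Proposition \ref{prop:model} and uniform convergence.

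It remains to study $\Psi(0,\cdot)$ at its fixed point $\xi_*$. As affine coordinates on the space of shapes we take $G''(1)$ and the coefficients $q_0,q_1,q_2$ of the polynomial $Q$ in \eqref{eq:Q}. For $\varepsilon=0$ we have $\Lambda=b$, and $\Psi$ replaces $Q(r)$ by $Q(br)/b^4$. So the line $Q=0$ is invariant, and the differential at $\xi_*$ is triangular, with eigenvalues $\lambda^{-4},\lambda^{-3},\lambda^{-2}$ in the coordinates $q_0,q_1,q_2$. On the line $Q=0$, the map sends $\alpha(b)$ to $\alpha(1/b)$ by \eqref{eq:alpha}. Since
\[
\alpha'(b)=-\frac{4(b^4-4b^3+6b^2+4b-1)}{(b-1)^3},
\]
Equation \eqref{eq:lambda} shows that the remaining eigenvalue is
\[
-\frac{\alpha'(1/\lambda)}{\lambda^2\,\alpha'(\lambda)}=\frac{\lambda^2-4\lambda+1}{\lambda^3(5\lambda^2+4\lambda-1)}\in(0,1).
\]
Hence the differential is a strict contraction for a suitable norm. We take for $B$ a small closed ball around $\xi_*$ in this norm. Then (d) holds, and it implies $\Psi\in B$ if $\bar\varepsilon$ is small enough.
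\end{proof}

\subsection{The cable}

\begin{proposition}\label{prop:cable}
For every $\eta>0$ there is a rolled pair $(c,\tilde c)$, with $\Theta(0+)=0$ and total turning less than $\eta$, whose corners occur at times $\eta>s_0>s_1>\cdots\to0$. There are alternating indices $i_n\in\{1,2\}$ such that the following holds.
\begin{enumerate}[(a)]
\item $u_i\geq v_i$, with equality exactly at $s=0$ and at those $s_n$ with $i_n=i$. At these times also $\theta_i=\varphi_i$.
\item The values $\varphi_n^-$ and $\varphi_n^+$ of $\varphi_{i_n}$ just before and just after $s_n$ satisfy $\varphi_n^-<\varphi_n^+$ and $\varphi_n^\pm=O(4^{-n})$.
\item Everywhere $|\theta_i|,|\varphi_i|<\frac\pi2$ and $k\coth kv_i<1$. For $s>s_0$ we have $v_i>R$ and $\theta_i>\varphi_i>0$.
\item $s_n/s_{n+1}\to\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a small $\varepsilon_*\leq\bar\varepsilon$. Start from shape $\xi_*$ and an arbitrarily small scale, and iterate $(\varepsilon,\xi)\mapsto(\Lambda\varepsilon,\Psi)$ until the scale first exceeds $\varepsilon_*/5$. This gives arbitrarily long finite orbits ending in the compact set $[\varepsilon_*/5,\varepsilon_*]\times B$. We number each orbit backwards from its end and pass to a diagonal subsequence. The limit is a sequence $(\varepsilon_n,\xi_n)_{n\geq0}$ in which the $(n+1)$-st term is mapped to the $n$-th. In particular $4\leq\varepsilon_n/\varepsilon_{n+1}\leq5$.

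We assign these contacts alternately to the two walls and concatenate the solutions of \eqref{eq:ode} given by Proposition \ref{prop:step}. The $n$-th contact occurs at the time
\[
s_n=\sum_{m>n}\big(b(\varepsilon_m,\xi_m)-1\big)\,\varepsilon_m=O(\varepsilon_n).
\]
At the last contact $s_0$ we choose the outgoing value $z_3=\hat z_3=24$, and we make no further turns. By Proposition \ref{prop:step}(c), the value of $z_3$ at each contact jumps from below $24$ to at least $24$. Hence $\theta_{i_n}$ and $\varphi_{i_n}$ jump up by an amount $O(\varepsilon_n)$, while the angles for the other wall jump down by the same amount. This is the effect of a turn away from $\sigma_{i_n}$. Let $\Theta(s)$ be the signed sum of the turns made before time $s$, and let $(c,\tilde c)$ be the corresponding rolled pair.

As $s\to0$, the concatenated solutions tend to $(R,0,R,0)$ by \eqref{eq:scale}. After subtracting $\Theta$ from $\theta_1,\varphi_1$ and adding it to $\theta_2,\varphi_2$, they solve an initial value problem whose right-hand side is measurable in $s$ and locally Lipschitz in the unknowns. The geometric quantities of $(c,\tilde c)$ solve the same problem, so the two coincide.

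For small $\varepsilon_*$, this proves (b), and it proves (a) and (c) on $[0,s_0]$, where the angles are $O(\varepsilon_*)$ and $v_i=R+O(\varepsilon_*^2)$. All coordinates of $\xi_0$ are positive and bounded below. So just after $s_0$ we have, for both walls,
\[
u\geq v>R,\qquad\theta\geq\varphi>0 .
\]
Here we used that $u-R$ has order $\varepsilon_0^2$ and $\theta=T\varepsilon_0$, whereas $u-v=O(\varepsilon_0^4)$ and $\theta-\varphi=O(\varepsilon_0^3)$. From then on $\varphi$ and $v$ increase, and Proposition \ref{prop:compare} gives (a) and (c) for $s>s_0$.

Finally, Proposition \ref{prop:step}(d) gives $\limsup\|\xi_n-\xi_*\|\leq\vartheta\limsup\|\xi_n-\xi_*\|$, so $\xi_n\to\xi_*$. Thus $\varepsilon_n/\varepsilon_{n+1}\to\lambda$ and $s_n/\varepsilon_n\to(\lambda-1)\sum_{m\geq1}\lambda^{-m}=1$. This proves (d).
\end{proof}

\section{Optimal Lipschitz maps}\label{sec:optimal}

\subsection{A reflection group}
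Take $(c,\tilde c)$ from Proposition \ref{prop:cable}, with $\eta$ small. We call $c([0,R])$ the \emph{cable} and write
\[
x_n:=c(s_n),\quad\tilde x_n:=\tilde c(s_n)\quad(n\geq0),\qquad x_{-1}:=c(R),\quad\tilde x_{-1}:=\tilde c(R).
\]
For $n\geq0$, the $n$-th \emph{strand} is the perpendicular segment from $x_n$ to $\sigma_{i_n}$. Let $\mathcal{T}\subset X$ be the union of the cable, the strands, and the segment of $I$ between the walls. Let $\ell$ be the line perpendicular to $c$ at $x_{-1}$, and let $\tilde\ell$ be the line perpendicular to $\tilde c$ at $\tilde x_{-1}$.

As $\eta\to0$, the two curves and their directions converge to those of the perpendiculars to $I$ and $\tilde I$. In the limit, the formulas for right-angled pentagons and for Lambert quadrilaterals give
\[
\cosh d(\sigma_i,\ell)=\sinh^2R>1,\qquad\sinh\big(k\,d(y_i,\tilde\ell)\big)=\sinh kR\,\cosh kR>\sinh kR .
\]
We fix $\eta$ so small that the following properties of the limit persist.
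\begin{itemize}
\item $d(y_i,\tilde\ell)>R$ for $i=1,2$.
\item The lines $I,\sigma_1,\sigma_2,\ell$ and the common perpendiculars of $\ell$ with the two walls bound a right-angled hexagon.
\item This hexagon contains $\mathcal{T}$, and the cable meets its boundary only at $p$ and $x_{-1}$.
\end{itemize}

Sides that do not lie on $I,\sigma_1,\sigma_2$ or $\ell$ are called \emph{free}. Gluing a right-angled pentagon along a free side prolongs the two neighbouring sides and replaces the free side by two free sides. In this way we obtain, for each $N\geq6$, a convex right-angled $N$-gon $P\supset\mathcal{T}$ with sides on $I,\sigma_1,\sigma_2,\ell$ and $N-4$ free sides.

Let $\Gamma\subset\Isom(X)$ be the group generated by the reflections in the sides of $P$. We define $\rho:\Gamma\to\Isom(Y)$ on these generators as follows.
\[
\begin{array}{l|l}
\text{side of }P&\text{image of its reflection under }\rho\\\hline
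I&\text{reflection in }\tilde I\\
\ell&\text{reflection in }\tilde\ell\\
\sigma_i&\text{half-turn about }y_i\\
\text{free}&\text{identity}
\end{array}
\]
The defining relations of $\Gamma$ say that the generators are involutions and that adjacent ones commute. They are preserved because $y_i\in\tilde I$. A map $f:P\to Y$ extends to a $\Gamma$-equivariant map on $X$ if and only if
\begin{equation}\label{eq:bc}
f(I\cap P)\subset\tilde I,\qquad f(\ell\cap P)\subset\tilde\ell,\qquad f(\sigma_i\cap P)=\{y_i\}.
\end{equation}
The extension has the same Lipschitz constant as $f$, as one sees by cutting a segment along the tiling. Since $d(\sigma_1,\sigma_2)=2R=d(y_1,y_2)$, this constant is at least $1$.

\subsection{Extension along a geodesic foliation}

\begin{proposition}\label{prop:extend}
There is a $\Gamma$-equivariant $1$-Lipschitz map $f:X\to Y$.
\end{proposition}

\begin{proof}
Fix $i\in\{1,2\}$ and drop it from the notation for $u,v,\theta,\varphi$. Let $(\gamma,\tilde\gamma)$ be the rolled pair that follows $(c,\tilde c)$ until time $R$, then turns through a right angle towards the $i$-th side, and continues along $\ell$ and $\tilde\ell$ forever. The turn subtracts $\frac\pi2$ from the angles $\theta>\varphi>0$. Since $v>R$ on $\tilde\ell$, Proposition \ref{prop:compare} applies after the turn. Together with Proposition \ref{prop:cable}, it gives for all $s\geq0$
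\begin{equation}\label{eq:good}
u\geq v>0,\qquad\cos\varphi>0,\qquad\beta:=k\coth kv<1,
\end{equation}
and $u>v$ for $s\geq R$.

We transfer the rays issuing from $y_i$ to $X$ by rolling. Put $e(s):=A_s^{-1}\nabla v$ and $\nu(s):=e(s)^\perp$. Both are locally Lipschitz in $s$, also across the corners. Since $A_s$ is parallel, we have between corners, as vectors of $\mathbb{R}^{2,1}$,
\[
\gamma'=\sin\varphi\,e+\cos\varphi\,\nu,\qquad e'=\sin\varphi\,\gamma+\beta\cos\varphi\,\nu,\qquad\nu'=\cos\varphi\,(\gamma-\beta e).
\]
Consider the geodesics
\[
L_s(t):=\cosh(t-v(s))\,\gamma(s)+\sinh(t-v(s))\,e(s),\qquad t\in\mathbb{R}.
\]
The image of $L_s$ is the line $\langle\nu(s),\cdot\rangle=0$. For $s=0$ this line is $I$.

We claim that $(s,t)\mapsto L_s(t)$ is a homeomorphism from $[0,\infty)\times\mathbb{R}$ onto $X^+$. For every $x\in X$ we have $|\langle e,x\rangle|\leq-\langle\gamma,x\rangle=\cosh d(x,\gamma)$, and hence
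\[
\frac{d}{ds}\langle\nu(s),x\rangle\leq-(1-\beta)\cos\varphi\,\cosh d(x,\gamma(s))<0 .
\]
For $s>R$ we have $\beta<T$, and $\cos\varphi\,\sinh kv$ is constant by \eqref{eq:ode}. Thus $\cos\varphi$ is bounded below by a positive multiple of $e^{-ks}$, whereas $\cosh d(x,\gamma(s))$ grows like $e^s$. As $k<1$, the function $\langle\nu(s),x\rangle$ decreases strictly to $-\infty$. It therefore has a zero exactly when $\langle\nu(0),x\rangle\geq0$, i.e.\ when $x\in X^+$. This zero is unique and depends continuously on $x$, which proves the claim.

For $t\geq0$, let $\tilde L_s(t)$ be the point at distance $t$ from $y_i$ on the ray through $\tilde\gamma(s)$. We define
\[
f_i:X^+\to Y,\qquad f_i(L_s(t)):=\tilde L_s(\max(t,0)).
\]
Between corners, the metrics pulled back by $L$ and $\tilde L$ are $J^2ds^2+dt^2$ and $\tilde J^2ds^2+dt^2$, where
\[
J=\cos\varphi\,\big(\cosh(t-v)+\beta\sinh(t-v)\big)>0,\qquad\tilde J=\cos\varphi\,\frac{\sinh kt}{\sinh kv}.
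\]
These functions have the same value and the same $t$-derivative at $t=v$. They satisfy $J_{tt}=J$ and $\tilde J_{tt}=k^2\tilde J$. Consequently
\begin{equation}\label{eq:jacobi}
J(t)-\tilde J(t)=(1-k^2)\int_v^t\sinh(t-t')\,\tilde J(t')\,dt'>0\qquad\text{for }t\geq0,\ t\neq v .
\end{equation}
So $f_i$ is $1$-Lipschitz on each of the convex regions into which $X^+$ is cut by the lines $L_s$ through the corners. These lines accumulate only on $I$. Subdividing segments and using continuity, we find that $f_i$ is $1$-Lipschitz on $X^+$.

The curve $\gamma$ is the graph $t=v(s)$, and $f_i\circ\gamma=\tilde\gamma$. Also $f_i(I)\subset\tilde I$. The connected set $\sigma_i\cap X^+$ misses $\gamma$ and contains $L_0(0)$, so it lies in $\{t<v(s)\}$. For a point $L_s(t)$ of this set we get $v(s)-t=d(L_s(t),\gamma(s))\geq u(s)$, that is,
\begin{equation}\label{eq:wall}
t\leq v(s)-u(s)\leq0 .
\end{equation}
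Hence $f_i(\sigma_i\cap X^+)=\{y_i\}$.

The cable cuts the convex strip between $I$ and $\ell$ into a left part $\Omega_1$ and a right part $\Omega_2$. In the coordinates belonging to the index $i$, the part $\Omega_i$ is $\{t\leq v(s)\}$. We set $f:=f_i$ on $\Omega_i$. The two definitions agree on the cable, and every segment from $\Omega_1$ to $\Omega_2$ meets the cable. So $f$ is $1$-Lipschitz. Its restriction to $P$ satisfies \eqref{eq:bc}.
\end{proof}

The map $f$ is isometric along every ray of the foliation on which it is not constant. Most of these rays can be relaxed.

\begin{proposition}\label{prop:slack}
For each $x\in P\setminus(\mathcal{T}\cup\ell)$, some $\Gamma$-equivariant $1$-Lipschitz map $X\to Y$ has Lipschitz constant less than $1$ on a neighbourhood of $x$.
\end{proposition}

\begin{proof}
We keep the notation of the previous proof and write $x=L_{s_*}(t_*)\in\Omega_i$, so that $t_*<v(s_*)$. If $t_*<0$, then $f$ is constant near $x$. Suppose $t_*\geq0$. Whenever $u(s)=v(s)$, Proposition \ref{prop:cable}(a) gives $e(s)=\nabla u$, so that $L_s([0,v(s)])$ is a strand or half of $I\cap P$. Since $x\notin\mathcal{T}$, we conclude that $u(s_*)>v(s_*)$.

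Choose a compact interval $W\subset(0,\infty)$ around $s_*$ and numbers $\delta>0$, $t_1>t_*$ with $u-v>\delta$ and $v>t_1$ on $W$. Let $\chi$ be a smooth function supported in $W$ with $\chi(s_*)\neq0$. For small $\zeta>0$, put
\[
\tau(s,t):=t+\zeta\,\chi(s)^2\max(t_1-t,0)^2 .
\]
We replace $f_i(L_s(t))$ by $\tilde L_s(\max(\tau,0))$ for $t\geq-\delta$, and keep the value $y_i$ for $t\leq-\delta$. The new map is continuous, because $\tau<0$ at $t=-\delta$. It agrees with $f_i$ on $\gamma$, on $I$, and, by \eqref{eq:wall}, on $\sigma_i$.

On the part of $W\times[-\delta,t_1]$ where $\tau>0$, Equation \eqref{eq:jacobi} and compactness give $J(t)^2-\tilde J(\tau)^2\geq D$, with $D>0$ independent of small $\zeta$. There we have
\[
\tau_t^2+\frac{\tau_s^2}{D}=1-4\zeta\chi^2(t_1-t)+O\big(\zeta^2\chi^2(t_1-t)^2\big)\leq1-\zeta\chi^2(t_1-t).
\]
By the Cauchy--Schwarz inequality,
\[
\tilde J(\tau)^2ds^2+d\tau^2\leq\tilde J(\tau)^2ds^2+\big(1-\zeta\chi^2(t_1-t)\big)(D\,ds^2+dt^2)\leq J^2ds^2+dt^2 ,
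\]
and the last inequality is uniformly strict near $x$. Gluing and extending as before gives the required map.
\end{proof}

\subsection{The dual surface}
We now put the tree in equilibrium. For a tangent vector $\omega$ of $Y$, let $\omega^*$ be its rotation by a quarter turn to the left. The rotated unit tangent of an oriented geodesic is a constant vector of $\mathbb{R}^{2,1}$. For $n\geq0$, denote this vector by $N_n$ for the edge from $\tilde x_n$ to $\tilde x_{n-1}$, and by $N_n'$ for the segment from $y_{i_n}$ to $\tilde x_n$. Define weights by $w_0:=1$ and
\[
w_{n+1}:=w_n\frac{\cos\varphi_n^+}{\cos\varphi_n^-},\qquad w_n':=w_n\cos\varphi_n^+\,(\tan\varphi_n^+-\tan\varphi_n^-).
\]
By Proposition \ref{prop:cable}(b), all weights are positive and the sequence $(w_n)$ is bounded. Decomposing the two unit tangents of $\tilde c$ at $\tilde x_n$ along $\nabla v_{i_n}$ and $(\nabla v_{i_n})^\perp$, and then rotating, we obtain
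\begin{equation}\label{eq:dual}
w_nN_n-w_{n+1}N_{n+1}=w_n'N_n' .
\end{equation}
So the three weighted normals at $\tilde x_n$ close up to a space-like triangle. Consecutive triangles have a common side and fit together to an infinite polyhedral strip in $\mathbb{R}^{2,1}$. This is the dual surface of \cite[Section 4]{Lam}, and \eqref{eq:dual} says that the realization in $Y$ is discrete harmonic at $\tilde x_n$ for the edge weights obtained by dividing $w_n,w_n'$ by the edge lengths. The angles at $x_n$ and $\tilde x_n$ agree, so the realization in $X$ is discrete harmonic too, with congruent dual faces. The next proof resembles the summation by parts in \cite[Section 4]{Lam}.

\begin{proposition}\label{prop:forced}
Every $\Gamma$-equivariant $1$-Lipschitz map $h:X\to Y$ is isometric on $I\cap P$, on each edge of the cable, and on each strand.
\end{proposition}

\begin{proof}
The map $h$ satisfies \eqref{eq:bc}. The segment $I\cap P$ has length $2R$ and its ends go to $y_1$ and $y_2$. So it is mapped isometrically, and $h(p)=\tilde p$.

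For $n\geq-1$, write $h(x_n)=\exp_{\tilde x_n}(\omega_n)$. For $n\geq0$, consider the losses of length
\begin{align*}
\Delta_n&:=d(x_n,x_{n-1})-d(h(x_n),h(x_{n-1}))\geq0,\\
\Delta_n'&:=d(x_n,\sigma_{i_n})-d(h(x_n),y_{i_n})\geq0 .
\end{align*}
We have $d(x_n,x_{n-1})=d(\tilde x_n,\tilde x_{n-1})$ by rolling, and $d(x_n,\sigma_{i_n})=d(\tilde x_n,y_{i_n})$ by Proposition \ref{prop:cable}(a). The distance function is convex on $Y\times Y$, so it is bounded below by its first variation. This gives
\[
\Delta_n\leq\langle N_n,\omega_n^*-\omega_{n-1}^*\rangle,\qquad\Delta_n'\leq-\langle N_n',\omega_n^*\rangle .
\]
We multiply by the weights and add. By \eqref{eq:dual}, the sum telescopes:
\begin{align*}
\sum_{n=0}^m(w_n\Delta_n+w_n'\Delta_n')&\leq\sum_{n=0}^m\big(\langle w_{n+1}N_{n+1},\omega_n^*\rangle-\langle w_nN_n,\omega_{n-1}^*\rangle\big)\\
&=\langle w_{m+1}N_{m+1},\omega_m^*\rangle-\langle N_0,\omega_{-1}^*\rangle .
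\end{align*}
The second boundary term vanishes, since $h(x_{-1})\in\tilde\ell$ and $\tilde\ell$ is perpendicular to $\tilde c$. The first has absolute value at most $w_{m+1}\|\omega_m\|$. This tends to $0$, because the weights are bounded and both $h(x_m)$ and $\tilde x_m$ converge to $\tilde p$. Hence $\Delta_n=\Delta_n'=0$ for all $n$. A $1$-Lipschitz map that preserves the distance between the ends of a segment is isometric on it.
\end{proof}

It remains to pass from $\Gamma$ to a surface group. We use the standard fact that the barycenter of $m$ points of the hyperbolic plane, i.e.\ the minimizer of the sum of squared distances, commutes with isometries and satisfies
\begin{equation}\label{eq:bar}
d\big(\operatorname{bar}(a_1,\dots,a_m),\operatorname{bar}(b_1,\dots,b_m)\big)\leq\frac1m\sum_{l=1}^m d(a_l,b_l)
\end{equation}
(see \cite[Section 2.5]{GK}).

\begin{proof}[Proof of Theorem \ref{thm:main}]
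For $g\geq3$, let $P$ have $N=g+3$ sides. We colour the sides with the basis vectors $e_1,e_2,e_3$ of $(\mathbb{Z}/2)^3$. The sides on $I$ and $\ell$ get $e_1$, and the sides on the walls get $e_2$. Going from each wall towards $\ell$, the free sides get $e_3,e_2,e_3,\dots$ in turn. Let $\Gamma_0$ be the kernel of the resulting homomorphism $\Gamma\to(\mathbb{Z}/2)^3$.

Adjacent sides have different colours, so the homomorphism is injective on vertex stabilizers and $\Gamma_0$ is torsion-free. A word representing an element of $\Gamma_0$ contains each colour an even number of times. Hence both $\Gamma_0$ and $\rho(\Gamma_0)$ preserve the orientation. The closed surface $\Gamma_0\backslash X$ has area $8\cdot(N-4)\frac\pi2=4\pi(g-1)$, so its genus is $g$.

For $g=2$, we take the hexagon and colour its sides alternately with the two basis vectors of $(\mathbb{Z}/2)^2$. The kernel $\Gamma_0$ is again torsion-free and orientation-preserving, and the quotient has area $4\pi$. In both cases we identify $\pi_1(S)$ with $\Gamma_0$, let $j$ be the inclusion, and restrict $\rho$.

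Let $h:X\to Y$ be any $\Gamma_0$-equivariant Lipschitz map. For $\gamma\in\Gamma$, the map $h_\gamma:=\rho(\gamma)^{-1}\circ h\circ\gamma$ depends only on the coset $\Gamma_0\gamma$. The pointwise barycenter $\bar h$ of these finitely many maps is $\Gamma$-equivariant, and \eqref{eq:bar} gives $\Lip(h)\geq\Lip(\bar h)\geq1$. By Proposition \ref{prop:extend} the least Lipschitz constant is therefore $1$. In the original normalization this means $C(j,\rho)=k=C$.

Now suppose that $h$ is optimal, and let $x,x'$ be the ends of one of the segments in Proposition \ref{prop:forced}. Then
\[
d(x,x')=d(\bar h(x),\bar h(x'))\leq\frac{1}{[\Gamma:\Gamma_0]}\sum_{\Gamma_0\gamma}d(h_\gamma(x),h_\gamma(x'))\leq d(x,x').
\]
Hence every $h_\gamma$ is isometric on this segment, and so $h$ is isometric on all its $\Gamma$-translates. Together with Proposition \ref{prop:slack}, we obtain
\[
\Gamma\cdot\mathcal{T}\ \subset\ E(j,\rho)\ \subset\ \Gamma\cdot\big(\mathcal{T}\cup(\ell\cap P)\big).
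\]

Near $p$, the stretch locus thus coincides with the union of $\mathcal{T}$ and its mirror image in $I$. The $n$-th strand lies in $\Omega_{i_n}$ on the line $L_{s_n}$, so it meets the cable only at $x_n$. The edges of $\mathcal{T}$ accumulate only on $I$. Therefore, in a small disk around $x_n$, the set $E(j,\rho)$ consists of exactly three geodesic segments issuing from $x_n$. Since $\Theta(0+)=0$, we have $d(x_n,p)/s_n\to1$, and Proposition \ref{prop:cable}(d) gives the limit $\lambda$.

A lamination has no trivalent points. If $E(j,\rho)$ were the lift of a gramination, every $x_n$ would lie in the lift of the finite set $F$. This lift has no accumulation point, whereas $x_n\to p$.
\end{proof}

\section{Variants of the construction}\label{sec:variants}

The free sides serve only to make the quotient compact. Let $\Gamma'$ be generated by the reflections in $I,\sigma_1,\sigma_2$ and $\ell$ alone, with $\rho$ defined as before. Its fundamental domain is the unbounded region cut out by these four lines, and any two of them are perpendicular or ultraparallel. So $\Gamma'$ is convex cocompact, and its torsion-free subgroups of finite index are free. The maps of Propositions \ref{prop:extend} and \ref{prop:slack} were defined on the whole strip between $I$ and $\ell$, and Proposition \ref{prop:forced} does not involve the free sides. The same proof therefore shows that, for every $C\in(0,1)$, the conjecture also fails for convex cocompact surfaces of infinite area.

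\begin{remark}
For $k\geq1$, Equation \eqref{eq:R} has no solution, in accordance with the results of \cite{GK} for $C(j,\rho)\geq1$. For $k<1$, our construction places the walls at exactly the distance $R$ given by \eqref{eq:R}, which makes $u_i-v_i$ vanish to fourth order at $p$. The examples are special in this sense. We do not know whether the stretch locus is a gramination for a generic pair $(j,\rho)$, or whether Conjecture \ref{conj} becomes true if $F$ is allowed to be countable.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CdV} Y. Colin de Verdi\`ere, \emph{Comment rendre g\'eod\'esique une triangulation d'une surface?}, Enseign. Math. \textbf{37} (1991), 201--212.

\bibitem{DK} X. Dai and G. Knieper, \emph{Maximal stretch and Lipschitz maps on Riemannian manifolds of negative curvature}, arXiv:2507.02617.

\bibitem{DU} G. Daskalopoulos and K. Uhlenbeck, \emph{Analytic properties of stretch maps and geodesic laminations}, arXiv:2205.08250.

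\bibitem{FP} F. Fillastre and R. Prosanov, \emph{Polyhedral surfaces in flat $(2+1)$-spacetimes and balanced cellulations on hyperbolic surfaces}, arXiv:2312.14266.

\bibitem{Fu} A. T. Fuller, \emph{Relay control systems optimized for various performance criteria}, Proceedings of the First IFAC Congress (Moscow, 1960), vol.~1, 510--519.

\bibitem{GK} F. Gu\'eritaud and F. Kassel, \emph{Maximally stretched laminations on geometrically finite hyperbolic manifolds}, Geom. Topol. \textbf{21} (2017), 693--840.

\bibitem{KT} T. Kajigaya and R. Tanaka, \emph{Uniformizing surfaces via discrete harmonic maps}, Ann. H. Lebesgue \textbf{4} (2021), 1767--1807.

\bibitem{Kas} F. Kassel, \emph{Quotients compacts d'espaces homog\`enes r\'eels ou $p$-adiques}, Ph.D. thesis, Universit\'e Paris-Sud 11, 2009.

\bibitem{Lam} W. Y. Lam, \emph{Discrete harmonic maps between hyperbolic surfaces}, arXiv:2405.02205.

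\bibitem{Ro} H. Robbins, \emph{Junction phenomena for optimal control with state-variable inequality constraints of third order}, J. Optim. Theory Appl. \textbf{31} (1980), 85--99.

\bibitem{Sal} F. Salein, \emph{Vari\'et\'es anti-de Sitter de dimension 3 exotiques}, Ann. Inst. Fourier \textbf{50} (2000), 257--284.

\bibitem{Th} W. P. Thurston, \emph{Minimal stretch maps between hyperbolic surfaces}, preprint (1986), arXiv:math/9801039.

\bibitem{ZB} M. I. Zelikin and V. F. Borisov, \emph{Theory of chattering control}, Birkh\"auser, Boston, 1994.

\end{thebibliography}

\end{document}
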